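\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\kn}{\widetilde{\boldsymbol{\delta}}}
\newcommand{\kh}{\boldsymbol{\kappa}^{\mathrm{Heeg}}}
\newcommand{\lb}{\boldsymbol{\lambda}^{\mathrm{bip}}}

\begin{document}
\title[Rigidity and the higher Gross--Zagier formula]{One rigidity theorem for the higher Gross--Zagier formula and the structure of Selmer groups}
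\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.-H.~Kim's higher Gross--Zagier formula. Kato's Kolyvagin system, the Heegner point Kolyvagin system and the bipartite Euler system of an elliptic curve turn out to be objects of one kind: families of classes in a sum of two self-dual Selmer groups. A single rigidity theorem, proved from global duality and Chebotarev's theorem, gives the structure theorems for all three. It also gives Kim's higher Waldspurger formula, now without a freeness hypothesis, and his equivalence between the non-triviality of each system and a main conjecture at the augmentation ideal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Kim's ``higher'' Gross--Zagier formula}
Let $E/\Q$ be an elliptic curve and $E^K$ its twist by an imaginary quadratic field $K$. Both sides of the Gross--Zagier formula vanish once the analytic rank of $E/K$ exceeds one. Kim \cite{Kim24} found a substitute that has content in every rank. It compares the $p$-divisibility of the derived Heegner classes with that of the Kurihara numbers of $E$ and $E^K$. He proved a companion for Waldspurger's formula, and he showed that the non-vanishing required in these formulas amounts to a small part of a main conjecture.

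The comparison itself is brief. The work lies in three structure theorems for Selmer groups, which have so far had separate proofs.
\begin{itemize}
\item For Kurihara numbers one combines the theory of Mazur--Rubin \cite{MR} with the computations of \cite{Kim26}. A more recent route passes through Kolyvagin systems of rank zero and Stark systems \cite{Ang,KS}.
\item For Heegner points one uses Kolyvagin's theorem \cite{Kol}. The link with the main conjecture also uses Zanarella's rigidity theorem \cite{Zan}, which is built on \cite{How04}.
\item For quaternionic forms one uses Howard's rigidity theorem for free bipartite Euler systems \cite{How06}.
\end{itemize}
Each of \cite{MR,Zan,How06} has its own proof that a graph of core vertices is connected. The last two also need a generalized Cassels--Tate pairing and a liftability or freeness condition. We replace all of this by Theorem \ref{thm:rigidity}, whose proof takes about a page after four short lemmas. It holds modulo each $p^k$ with no extra condition. For the two formulas we quote only standard Galois cohomology, the construction of the classes and their reciprocity laws.

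\subsection{From three systems to one}
The Heegner classes lie in a sum $S^++S^-$ of two self-dual Selmer groups, and each auxiliary prime changes one local condition in each summand. The other two systems can be put in the same shape.
\begin{center}
\begin{tabular}{|m{0.17\textwidth}|m{0.37\textwidth}|m{0.32\textwidth}|}
\hline
system & $S^+$ and $S^-$ come from & one step uses\\ \hline
Heegner & the eigenspaces of complex conjugation & one Kolyvagin prime\\ \hline
Kato & the two isotropic lines in the local cohomology at $p$ & one Kolyvagin prime\\ \hline
bipartite & the eigenspaces of complex conjugation & two admissible primes of opposite signs\\ \hline
\end{tabular}
\end{center}
As far as we know, the last two rows and the resulting common proof are new. One consequence is that the bipartite Euler system of $E$ is always free. A result of this kind was anticipated in \cite[\S4]{Kim24}, and the removal of the freeness hypothesis was suggested again in \cite{DLV}.

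\subsection{Ideas taken from earlier work}
Stub modules and core vertices are due to Mazur--Rubin, as is the use of a prime that kills the stub but not the class \cite[Chapter 4]{MR}. Prescribing a localization map by Chebotarev's theorem, and trading one auxiliary prime for another, go back to Kolyvagin; see \cite[\S3 and Proposition 5.2]{McC}. The statements in \S\ref{subsec:duality} are essentially in \cite[\S1.5]{How04} and \cite[\S2.2]{How06}, and we reprove them without a Cassels--Tate pairing. The splitting of the local cohomology at $p$ into two isotropic lines is studied in far greater depth in \cite{BKNO}; we need only its elementary case. Specializing near the trivial character is the method of \cite[Theorem 5.3.10]{MR}, applied to non-triviality in \cite{Kim26,Kim24,BCGS,CS}. Our version of that step needs no rigidity theorem for the twisted systems.

\section{Statement of the main results}
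\subsection{Working hypotheses}
These are the hypotheses of \cite{Kim24}, and they are in force throughout. The curve $E$ has conductor $N$ and no complex multiplication, and $T$ is its Tate module at a prime $p\geq5$. The representation on $E[p]$ is surjective and $p$ does not divide the Manin constant. The discriminant $D_K\neq-3$ is odd and prime to $Np$. The part $N^-$ of $N$ supported on inert primes is square-free. Write $\nu(n)$ for the number of prime factors of $n$. When $\nu(N^-)$ is odd, we require that $p\nmid N$ and that $E[p]$ ramify at each prime $q\mid N^-$ with $q\equiv\pm1\pmod p$.

We write $|A|$ for the \emph{length} of a $\Z_p$-module $A$, and $|x|$ for the length of the module generated by $x$. The coranks of $\Sel(\Q,E[p^\infty])$ and $\Sel(\Q,E^K[p^\infty])$ are $r^+$ and $r^-$. The direct sum of these two groups is $\Sel(K,E[p^\infty])$.

\subsection{The three collections}
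We treat three cases in parallel. In each, $\cP_k$ is a set of primes $\ell\nmid Np$.
\begin{enumerate}
\item[(cyc)] $\ell\equiv1$ and $a_\ell\equiv\ell+1\pmod{p^k}$, and $E(\mathbb F_\ell)[p]$ is cyclic.
\item[(ac)] Here $\nu(N^-)$ is even, $\ell$ is inert in $K$, and $a_\ell\equiv\ell+1\equiv0\pmod{p^k}$.
\item[(adm)] Here $\nu(N^-)$ is odd, $\ell$ is inert in $K$, $\ell\not\equiv\pm1\pmod p$, and $a_\ell\equiv\epsilon(\ell+1)\pmod{p^k}$. We call $\epsilon=\pm1$ the sign of $\ell$.
\end{enumerate}
Let $\cN_k$ be the set of square-free products of primes in $\cP_k$. Put $I_1=0$, and for $n>1$ put $I_n=p^k\Z_p$ with $k$ maximal such that $n\in\cN_k$.

In case (cyc), $\kn=\kn(E)$ is the collection of Kurihara numbers
\[
\widetilde\delta_n=\sum_{a\in(\Z/n\Z)^\times}\Bigl[\frac an\Bigr]^+\prod_{\ell\mid n}\log_\ell(a)\in\Z_p/I_n .
\]
Here $[\,\cdot\,]^+$ is the modular symbol divided by the real N\'eron period, and $\log_\ell$ is a discrete logarithm modulo $\ell$. In case (ac), $\kh$ is the collection of derived Heegner classes $\kappa_n^{\mathrm{Heeg}}\in\Sel_{(n)}(K,T/I_nT)$. In case (adm), $\lb$ is the collection of toric periods $\lambda_n\in\Z_p/I_n$ of the level-raised quaternionic forms, for even $\nu(n)$. The subscript $(n)$ means that at the primes dividing $n$ the classical local condition is replaced by the transverse one, or by the ordinary one in case (adm).

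For such a collection $\boldsymbol x=(x_n)$, let $\ord_p(x_n)\leq\infty$ be the largest $j$ such that $x_n$ is divisible by $p^j$ in the module just named. Put
\begin{gather*}
\ord(\boldsymbol x)=\min\{\nu(n):x_n\neq0\},\\
\partial^{(i)}(\boldsymbol x)=\min_{\nu(n)=i}\ord_p(x_n),\qquad
\partial^{(\infty)}(\boldsymbol x)=\min_i\partial^{(i)}(\boldsymbol x),
\end{gather*}
with $n$ running over $\cN_1$. For $\boldsymbol x\neq0$ we abbreviate
\[
\Delta^{(i)}(\boldsymbol x)=\partial^{(i)}(\boldsymbol x)-\partial^{(\infty)}(\boldsymbol x),\qquad
\Delta(\boldsymbol x)=\Delta^{(\ord(\boldsymbol x))}(\boldsymbol x).
\]

\begin{rem}[Two conventions]\label{rem:conventions}
Kim reaches the Kurihara numbers through Kato's Kolyvagin system, and so do we. This brings two conventions that are not displayed in the statements of \cite{Kim24}. The first is the cyclicity condition in (cyc), under which that system is constructed \cite[Theorem 3.2.4]{MR}. The second matters only if $E(\Q_p)[p]\neq0$. The reciprocity law then computes $p^t\widetilde\delta_n$ for a fixed $t\geq0$, and the invariants of $\kn$ are read from $p^t\kn$; compare the proof of \cite[Corollary 6.2]{Kim24}. Equivalently, $\widetilde\delta_n$ is taken modulo $p^{-t}I_n\cap\Z_p$. We prove nothing about Kurihara numbers at non-cyclic primes, or about the $t$ digits dropped in this way.
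\end{rem}

\subsection{The non-triviality questions}
The next three theorems are \cite[Theorems 2.1, 2.3 and 2.5]{Kim24} with the freeness hypothesis deleted. The main conjectures are recalled in \S\ref{subsec:iwasawa}.

\begin{thm}\label{thm:nontrivial}
In cases \textup{(ac)} and \textup{(adm)}, suppose that $E$ has good ordinary reduction at $p$.
\begin{enumerate}
\item[(IMC)] Kato's main conjecture holds at the augmentation ideal exactly when $\kn\neq0$. Then $\kn$ determines the group $\Sel(\Q,E[p^\infty])$.
\item[(HPMC)] The Heegner point main conjecture holds at the augmentation ideal exactly when $\kh\neq0$. Then $\kh$ determines the group $\Sel(K,E[p^\infty])$, provided that $r^+-r^-=\pm1$.
\item[(AMC)] The anticyclotomic main conjecture holds at the augmentation ideal exactly when $\lb\neq0$. Then $\lb$ determines the group $\Sel(K,E[p^\infty])$.
\end{enumerate}
\end{thm}
The proviso in (HPMC) is worded with ranks in \cite{Kim24}. Selmer coranks are what the proof there uses.

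\subsection{Higher Gross--Zagier and Waldspurger formulas}
\begin{thm}\label{thm:GZ}
Let $\nu(N^-)$ be even, and let $\kh$, $\kn(E)$ and $\kn(E^K)$ be non-zero. Then
\[
\ord(\kh)+1=\max\{\ord(\kn(E)),\ord(\kn(E^K))\}=\max\{r^+,r^-\}.
\]
If moreover $r^+-r^-=\pm1$, then
\begin{gather*}
\ord(\kh)=\min\{\ord(\kn(E)),\ord(\kn(E^K))\}=\min\{r^+,r^-\},\\
2\Delta(\kh)=\Delta(\kn(E))+\Delta(\kn(E^K))=|\Sel(K,E[p^\infty])_{/\mathrm{div}}|.
\end{gather*}
\end{thm}

\begin{thm}\label{thm:W}
Let $\nu(N^-)$ be odd, and let $\lb$, $\kn(E)$ and $\kn(E^K)$ be non-zero. Then
\begin{gather*}
\ord(\lb)=\ord(\kn(E))+\ord(\kn(E^K))=r^++r^-,\\
2\Delta(\lb)=\Delta(\kn(E))+\Delta(\kn(E^K))=|\Sel(K,E[p^\infty])_{/\mathrm{div}}|.
\end{gather*}
\end{thm}

\section{Quick review of the three systems}\label{sec:review}
For square-free $m$ and $n$ put $m*n=mn/\gcd(m,n)^2$. In \eqref{eq:KS} and \eqref{eq:bip} below, $n\in\cN_k$ and $\ell\in\cP_k$, and all terms are reduced modulo $p^k$.

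\begin{thm}[Kato, Mazur--Rubin, Kim]\label{thm:kato}
In case \textup{(cyc)} there are classes $\kappa_n\in\rH^1(\Q,T/I_nT)$ that are transverse at the primes dividing $n$, lie in the image of $\rH^1(\Q_p,T)$ at $p$, and satisfy the classical condition elsewhere. They satisfy
\begin{equation}\label{eq:KS}
|\loc_\ell\kappa_n|=|\loc_\ell\kappa_{n*\ell}|.
\end{equation}
There are an integer $t\geq0$, which is zero if $E(\Q_p)[p]=0$, and a non-zero map $\phi:\rH^1(\Q_p,T)/\rH^1_f(\Q_p,T)\to\Z_p$ such that $\phi(\loc_p\kappa_n)$ is a unit multiple of $p^t\widetilde\delta_n$ for all $n$.
\end{thm}
\begin{proof}
See \cite{Kato} and \cite[Theorem 3.2.4 and \S6.2]{MR} for the classes. Relation \eqref{eq:KS} holds because the finite-singular map is an isomorphism. The last assertion is the reciprocity law \cite[Theorem 3.11]{Kim26}, where $\phi$ is a multiple of the dual exponential.
\end{proof}

\begin{thm}[Kolyvagin]\label{thm:heegner}
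In case \textup{(ac)} the classes $\kappa_n=\kappa_n^{\mathrm{Heeg}}$ satisfy \eqref{eq:KS}.
\end{thm}
\begin{proof}
See \cite[Proposition 4.4]{McC} and \cite[\S1.7]{How04}, and \cite{Nek,BCK} for Shimura curves.
\end{proof}

\begin{thm}[Bertolini--Darmon]\label{thm:BD}
In case \textup{(adm)} there are classes $\kappa_n\in\Sel_{(n)}(K,T/I_nT)$, for odd $\nu(n)$, such that
\begin{equation}\label{eq:bip}
|\loc_\ell\kappa_n|=|\lambda_{n*\ell}|.
\end{equation}
\end{thm}
\begin{proof}
The cases $\ell\mid n$ and $\ell\nmid n$ are the two reciprocity laws \cite[Theorems 4.1 and 4.2]{BD}. See \cite{PW,CH} for our hypotheses.
\end{proof}

\section{Self-dual Selmer groups and the rigidity theorem}\label{sec:rigidity}
Fix a level $k\geq1$ and put $R=\Z/p^k\Z$. Let $F=\Q$ in case (cyc) and $F=K$ otherwise. The \emph{rank} of a finite $R$-module $A$ means $\dim A[p]$.

\subsection{Two Selmer groups}
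The Weil pairing is alternating, so the local Tate pairings are symmetric. For $n\in\cN_k$ we define two self-dual Selmer groups
\[
S^\pm(n)\subseteq\rH^1(\Q,W^\pm)\subseteq\rH^1(F,E[p^k]).
\]
In cases (ac) and (adm), let $W^+=E[p^k]$ and $W^-=E^K[p^k]$, and let $S^\pm(n)$ be the eigenspaces of complex conjugation on $\Sel_{(n)}(K,E[p^k])$.

In case (cyc), let $W^\pm=E[p^k]$ and $S^+(n)=\Sel_{(n)}(\Q,E[p^k])$. The lattice $\rH^1(\Q_p,T)/\mathrm{tors}$ is unimodular of rank two, and $\rH^1_f$ is a saturated isotropic line in it. As $p$ is odd, this line has an isotropic complement. Define $S^-(n)$ like $S^+(n)$, but with the preimage of the complement in $\rH^1(\Q_p,T)$ in place of $\rH^1_f(\Q_p,T)$.

A \emph{plane} is a module $R\oplus R$ with a perfect symmetric pairing for which both summands, its \emph{lines}, are isotropic. Let $\ell\in\cP_k$. In cases (cyc) and (ac), both groups $\rH^1(\Q_\ell,W^\pm)$ are planes, and the lines are the unramified and transverse subgroups \cite[\S\S1.2--1.3]{MR}, \cite[\S1.1]{How04}. If $\ell$ is admissible of sign $\epsilon$, then $W^\epsilon\simeq R\oplus R(1)$ locally. So $\rH^1(\Q_\ell,W^\epsilon)$ is a plane with the unramified and ordinary subgroups as lines, while $\rH^1(\Q_\ell,W^{-\epsilon})=0$.

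\begin{defn}
In cases (cyc) and (ac), a \emph{vertex} is an element of $\cN_k$ and a \emph{switch} is a prime in $\cP_k$. In case (adm), a vertex is an $n\in\cN_k$ with $\nu(n)$ odd, and a switch is a product $\ell^+\ell^-$ of two primes in $\cP_k$ of opposite signs. For a switch $\ell$, we write $\loc_\ell$ for localization at all primes dividing $\ell$.

A \emph{system} is a family of classes $x_n\in S^+(n)+S^-(n)$, one for each vertex, such that $|\loc_\ell x_n|=|\loc_\ell x_{n*\ell}|$ for every switch $\ell$.
\end{defn}

In every case, passing from $n$ to $n*\ell$ exchanges the lines of one plane for $S^+$ and of one plane for $S^-$. Any two vertices are joined by a sequence of such steps. In case (adm), note for this that two primes of equal sign satisfy $\ell_1\ell_2=(\ell_1q)*(\ell_2q)$ for any $q$ of the other sign.

\subsection{Choosing primes}
\begin{lem}\label{lem:cheb}
Let $Y$ be a finite $\mathrm{Gal}(F/\Q)$-stable subgroup of $\rH^1(F,E[p^k])$, and let $c_1,c_2,c_3$ be classes outside $Y$. For any $j\geq k$ there is a switch $q\in\cN_j$, prime to any given integer, with $\loc_qY=0$ and $\loc_qc_i\neq0$ for all $i$.
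\end{lem}
\begin{proof}
Let $C$ be a finite stable subgroup containing $Y$ and the $c_i$. Three subgroups of index at least $5$ cannot cover a group. So some $\varphi\in\mathrm{Hom}(C/Y,R)$ is non-zero on every $c_i$. It suffices to realize the restriction of $\varphi$ to each $C^\pm=C\cap\rH^1(\Q,W^\pm)$ as $\loc_q$, up to a unit.

Put $L=F(E[p^j])$. Since $p\geq5$ and $(D_K,Np)=1$, we have $\mathrm{Gal}(L/F)=\mathrm{GL}_2(\Z/p^j\Z)$ \cite[IV, \S3.4]{Ser}. This group contains $-1$, so $C$ injects into $\mathrm{Hom}(G_L,E[p^k])$. The image of $G_L\to\mathrm{Hom}(C,E[p^k])$ is stable under $\mathrm{GL}_2(R)$, hence under $\mathrm M_2(R)$. It therefore equals $\mathrm{Hom}(C/C_0,E[p^k])$ for a subgroup $C_0$, and injectivity gives $C_0=0$.

Choose $\tau\in G_\Q$ as follows. In case (cyc) it acts on $E[p^j]$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. In case (ac) it is complex conjugation. In case (adm) it is non-trivial on $K$ and acts by $\epsilon\cdot\mathrm{diag}(1,2)$, and we make the construction once for each sign $\epsilon$. For $h\in G_L$, Chebotarev's theorem gives infinitely many primes with Frobenius $h\tau$ in the extension of $L$ cut out by $C$. They lie in $\cP_j$, and localization at such a prime sends $c\in C^\pm$ to
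\[
c(h)+c(\tau)\in W^\pm/(\tau-1)W^\pm .
\]
The target is the unramified line, or zero for the sign $-\epsilon$ in case (adm). Since $c\mapsto c(h)$ can be any homomorphism $C\to E[p^k]$, we can obtain $\varphi$.
\end{proof}

\subsection{Consequences of duality}\label{subsec:duality}
In this subsection $S$ is $S^+$, $S^-$ or the external sum $S^+\oplus S^-$. For a finite set $I$ of planes at primes of $\cP_k$, define $S(I)$ by imposing the second line in the planes of $I$ and the unramified line in the others. We use only three properties.
\begin{enumerate}
\item[(S1)] $S(I)$ is the Selmer group of a self-dual Selmer structure.
\item[(S2)] For $j\leq k$, the groups $S(I)$ and the lines of level $j$ are the $p^j$-torsion subgroups of those of level $k$.
\item[(S3)] A non-zero class in $S(I)[p]$ has non-zero image in some plane.
\end{enumerate}
Away from the planes, each local condition is induced by a subspace of $\rH^1(\Q_v,T\otimes\Q_p)$, or of its twist, that equals its orthogonal complement. Such conditions are self-dual and compatible with $E[p^j]\subseteq E[p^k]$; see \cite[\S\S1.3--1.4]{Rub}. Together with $E(F)[p]=0$ this gives (S1) and (S2). Property (S3) follows from Lemma \ref{lem:cheb}. Under (S2), reduction of a class to level $j$ is multiplication by $p^{k-j}$.

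Write $I*P$ for the set obtained from $I$ by adding or removing the plane $P$, and $A_P$ for the image of a group $A$ in $P$.

\begin{lem}\label{lem:plane}
The Selmer group in which all of $P$ is allowed equals $S(I)+S(I*P)$, and
\begin{equation}\label{eq:plane}
|S(I*P)|=|S(I)|+k-2|S(I)_P|.
\end{equation}
The rank falls by one if $S(I)[p]$ has non-zero image in $P$, and rises by one otherwise.
\end{lem}
\begin{proof}
By Poitou--Tate duality, the image $L$ of the relaxed group in $P$ is its own orthogonal complement, so $|L|=k$. Let $L_1,L_2$ be its projections to the two lines. A group is not a union of two proper subgroups, so some $(u,v)\in L$ has $Ru=L_1$ and $Rv=L_2$. Isotropy gives $2uv=0$, that is, $|L_1|+|L_2|\leq k$. Hence $L=L_1\oplus L_2$. The groups $S(I)$ and $S(I*P)$ are the preimages of the two summands, which proves the first two assertions. The last one is \eqref{eq:plane} at level one.
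\end{proof}

\begin{lem}\label{lem:square}
We have $S(I)\simeq R^e\oplus M\oplus M$, where $e\in\{0,1\}$ has the parity of the rank $\rho$ of $S(I)$.
\end{lem}
\begin{proof}
By (S3) and Lemma \ref{lem:plane}, we can reach the zero group by $\rho$ exchanges of lines. At level $j$, each exchange alters the length by an integer congruent to $j$ modulo $2$. So $|S(I)[p^j]|\equiv j\rho\pmod2$ for $j\leq k$. Taking differences, the number of cyclic factors of length at least $j$ is congruent to $\rho$ for each $1\leq j\leq k$.
\end{proof}

If the rank is odd, put
\[
\mu(I)=|M|=\tfrac12(|S(I)|-k),\qquad Z(I)=p^{\mu(I)}S(I).
\]
The \emph{stub} $Z(I)$ is cyclic of length $\max\{0,k-\mu(I)\}$.

\begin{lem}\label{lem:edge}
Let $S(I)$ have odd rank, and let $J=I*P*Q$ with $P\neq Q$. Then the images of $Z(I)$ and $Z(J)$ in $P\oplus Q$ have the same length.
\end{lem}
\begin{proof}
Compute the length of $S(I*P)=S(J*Q)$ in two ways by \eqref{eq:plane}. This gives $|S(I)_P|-\mu(I)=|S(J)_Q|-\mu(J)$, so $|Z(I)_P|=|Z(J)_Q|$. Likewise $|Z(I)_Q|=|Z(J)_P|$. The length of a cyclic subgroup of $P\oplus Q$ is the larger of the lengths of its projections.
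\end{proof}

\begin{prop}\label{prop:systems}
In each of the three cases, the reductions modulo $p^k$ of the classes $\kappa_n$ of \S\ref{sec:review} form a system.
\end{prop}
\begin{proof}
Case (ac) is Theorem \ref{thm:heegner}. In case (cyc), the groups $S^\pm(n)$ differ by the choice of a line in the plane $P_p=(\rH^1(\Q_p,T)/\mathrm{tors})\otimes R$. The proof of Lemma \ref{lem:plane} applies to $P_p$. Hence $S^+(n)+S^-(n)$ is the group described in Theorem \ref{thm:kato}. In case (adm), let $\ell=\ell^+\ell^-$. Then \eqref{eq:bip} gives
\[
|\loc_{\ell^\pm}\kappa_n|=|\lambda_{n*\ell^\pm}|=|\loc_{\ell^\mp}\kappa_{n*\ell}|,
\]
and we take the maximum over the two signs.
\end{proof}

\subsection{Rigidity}
From now on $S(n)=S^+(n)\oplus S^-(n)$, and $\mu(n)$ and $Z(n)$ refer to this group. The summand of even rank is killed by $p^{\mu(n)}$. So $Z(n)$ lies in the summand of odd rank and equals $p^{\mu(n)}(S^+(n)+S^-(n))$.

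Let $\rho^\pm(n)$ be the rank of $S^\pm(n)$, and let $\rho(n)$ be the larger of the two. Call $n$ a \emph{core} vertex if $S(n)$ has rank one, that is, if $S(n)\simeq R$. Say that a switch $q$ prime to $n$ \emph{lowers} $n$ if $\loc_q$ is non-zero on each non-zero $S^\pm(n)[p]$. Then each positive $\rho^\pm$ falls by one, and a zero becomes one. Therefore
\begin{equation}\label{eq:lower}
\rho(nq)<\rho(n)\quad\text{if $q$ lowers $n$ and }\rho^+(n)+\rho^-(n)\geq2.
\end{equation}
Lowering uses at most two of the three classes allowed in Lemma \ref{lem:cheb}.

\begin{thm}\label{thm:rigidity}
Let $(x_n)$ be a non-zero system, and put $d=k-\max_n|x_n|$. Then at every vertex $S(n)$ has odd rank and
\[
Rx_n=p^dZ(n).
\]
\end{thm}
\begin{proof}
All switches called $q$ come from Lemma \ref{lem:cheb} and are prime to everything chosen before.

The parity of $\rho^++\rho^-$ is the same at all vertices. If $x_n\neq0$, choose a lowering $q$ with $\loc_qx_n\neq0$, so that $x_{nq}\neq0$. If the parity were even, repeating this would end, by \eqref{eq:lower}, with a non-zero class in a zero group. So the parity is odd. Put $Y(n)=p^dZ(n)$. By Lemma \ref{lem:edge} and the definition of a system, every switch $\ell$ satisfies
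\begin{equation}\label{eq:both}
|\loc_\ell Y(n)|=|\loc_\ell Y(n*\ell)|,\qquad|\loc_\ell x_n|=|\loc_\ell x_{n*\ell}|.
\end{equation}

\emph{Step 1: $x_n\in Y(n)$.} Call $n$ bad if this fails. A core vertex is not bad, by the choice of $d$. By \eqref{eq:both}, the vertex $nq$ is bad whenever $|\loc_qx_n|>|\loc_qY(n)|$.

Suppose that bad vertices exist. Among those with least $\rho$ choose one, $n$, with $Y(n)=0$ if possible. Then $\rho(n)\geq2$. By symmetry assume that $S^+(n)$ has odd rank, so that it contains $Y(n)$. The group $S^-(n)[p]$ has even dimension, so it is zero or lies in no cyclic group.

If $S^+(n)[p]\not\subseteq Y(n)$, there is thus a lowering $q$ that kills $Y(n)$ but not $x_n$. Then $nq$ is bad, contrary to \eqref{eq:lower}. Hence $S^+(n)[p]\subseteq Y(n)$. It follows that $Y(n)\neq0$, $S^+(n)\simeq R$ and $\rho(n)=\rho^-(n)$.

If $x_n\in S^+(n)$, then $|x_n|>|Y(n)|$. Any lowering $q$ is injective on $S^+(n)$, so $nq$ is bad and we have the same contradiction.

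Thus $x_n\notin S^+(n)$. Choose $q$ that kills $S^+(n)$ but neither $x_n$ nor $S^-(n)[p]$. Then $nq$ is bad, and its two ranks are $2$ and $\rho(n)-1$, so $\rho(nq)\leq\rho(n)$. Also $|S^+(nq)|=2k$ by \eqref{eq:plane}, and $|S^-(nq)|\geq k$ by Lemma \ref{lem:square}. Hence $\mu(nq)\geq k$ and $Y(nq)=0$. This contradicts the choice of $n$.

\emph{Step 2: $x_n$ generates $Y(n)$.} Call $m$ full if $|x_m|=k-d$. Full vertices exist. By Step 1 a full vertex is core, and the assertion holds there. We use induction on the number $s$ of steps from a full vertex $m$ to $n$. We may assume $s>0$ and $Y(n)\neq0$.

Let $\ell$ be the first switch on the path. By symmetry assume $S^+(m)\simeq R$ and $S^-(m)=0$. Then $S^-(m*\ell)$ has rank one. Choose $q$ such that $\loc_q$ is injective on the three cyclic groups
\[
S^+(m),\qquad S^-(m*\ell),\qquad Y(n).
\]
Then $mq$ is full by \eqref{eq:both}, and $S^+(mq)=S^-((mq)*\ell)=0$ by Lemma \ref{lem:plane}. So $x_{mq}$ lies in $S^-(mq)$. On this group $\loc_\ell$ is injective, since its kernel lies in $S^-((mq)*\ell)$. Hence $(mq)*\ell$ is full as well. It is $s-1$ steps from $nq$, so $x_{nq}$ generates $Y(nq)$ by induction. Now \eqref{eq:both} gives
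\[
|\loc_qx_n|=|\loc_qY(n)|=|Y(n)|.\qedhere
\]
\end{proof}

\begin{cor}
Modulo every $p^k$, the bipartite Euler system of $E$ is free: each $\kappa_n$ lies in a free submodule of rank one of $S(n)$. \qed
\end{cor}

\section{Structural comparisons}
\subsection{The divisibility of each term}
Suppose that the classes $\kappa_n$ are not all zero. Let $d_k$ be the integer $d$ at level $k$, with $d_k=k$ if the reduction vanishes. Ranks do not depend on the level, and by \eqref{eq:lower} every $\cN_j$ contains a core vertex. Evaluating at one gives $d_k=\min\{k,d_j\}$ for $j\geq k$. So there is one integer $\delta$ with
\begin{equation}\label{eq:delta}
R\kappa_n=p^\delta Z(n)\quad\text{at every level and every vertex.}
\end{equation}
If all $\kappa_n$ vanish we put $\delta=\infty$. In that case $p^t\kn$ or $\lb$ vanishes too, by \S\ref{sec:review}.

\begin{prop}\label{prop:terms}
If $\delta<\infty$, there is a constant $c$ such that, for all $k$ and $n\in\cN_k$, the following hold after taking the minimum of each side with $k$:
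\begin{align*}
\ord_p(p^t\widetilde\delta_n)&=c+|S^+(n)| &&\text{in case \textup{(cyc)}},\\
\ord_p(\kappa_n^{\mathrm{Heeg}})&=c+\mu(n) &&\text{in case \textup{(ac)}},\\
\ord_p(\lambda_n)&=c+\tfrac12|S(n)| &&\text{in case \textup{(adm)}, for even $\nu(n)$}.
\end{align*}
\end{prop}
\begin{proof}
In case (cyc), let $b$ be the length of the image of $S^-(n)$ in $P_p$. Then $|S^+(n)|=|S^-(n)|+k-2b$ by \eqref{eq:plane}, so $\mu(n)+k-b=|S^+(n)|$. The map $\phi$ kills $S^+(n)$. If its image is $p^{t'}\Z_p$, then \eqref{eq:delta} shows that $\phi(\loc_p\kappa_n)$ generates $p^{t'+\delta+\mu(n)+k-b}R$.

In case (adm), take $\ell\in\cP_k$ prime to $n$ and put $b=|\loc_\ell S(n\ell)|$. By \eqref{eq:plane},
\begin{equation}\label{eq:half}
\mu(n\ell)+k-b=\tfrac12|S(n)|.
\end{equation}
By \eqref{eq:bip} and \eqref{eq:delta}, $\lambda_n$ generates $p^{\delta+\mu(n\ell)+k-b}R$.

In case (ac), $\ord_p(\kappa_n)$ is the largest $j$ such that $\kappa_n$ vanishes modulo $p^j$. For $n>1$ this follows from \eqref{eq:delta} at the level of $I_n$. For $n=1$ it holds because $\Sel(K,T)$ is saturated in $\rH^1(K,T)$. Now apply \eqref{eq:delta} at level $k$.
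\end{proof}

\subsection{The structure theorems}
Let $A$ be the $p^\infty$-Selmer group of $E/\Q$, $E^K/\Q$ or $E/K$, and let $I\mapsto S(I)$ be a family as in \S\ref{subsec:duality} with $S(\emptyset)=A[p^k]$. Let $r$ be the corank of $A$. Let $s_1\geq s_2\geq\cdots$ be the lengths of its indecomposable summands, followed by zeros, so that the first $r$ are infinite. By Lemma \ref{lem:square} for large $k$, the finite ones come in equal pairs. Put
\[
g_A(i)=\sum_{j\geq i+2,\ j\equiv r\ (2)}s_j .
\]
Then $g_A(i)$ is finite exactly when $i\geq r-1$, it vanishes for large $i$, and
\begin{equation}\label{eq:g}
g_A(r-1)=g_A(r)=\tfrac12|A_{/\mathrm{div}}|.
\end{equation}
Call a plane $P\notin I$ \emph{generic} for $I$ if the map $S(I)\to P$ is injective on some cyclic subgroup of maximal length.

\begin{lem}\label{lem:min}
Let $I$ consist of $i$ planes, and write $S(I)\simeq R^e\oplus M\oplus M$. Then $e\equiv r+i\pmod2$ and
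\[
\min\{k,|M|\}\geq\min\{k,g_A(i)\}.
\]
Equality holds if $I$ is built by adding generic planes one at a time.
\end{lem}
\begin{proof}
The parity follows from Lemma \ref{lem:plane}. Let $s_1(I)\geq s_2(I)\geq\cdots$ be the lengths of the cyclic factors of $S(I)$. Then $|M|$ is the sum of the $s_j(I)$ with $j\geq2$ and $j\equiv e\pmod 2$. The group $S(I)$ contains the kernel of a map $S(\emptyset)\to R^i$. Hence $s_j(I)\geq s_{j+i}(\emptyset)=\min\{k,s_{j+i}\}$, which gives the inequality.

For equality, it suffices to show that $s_j(I*P)=s_{j+1}(I)$ for $j\geq2$ when $P$ is generic. The kernel of $S(I)\to P$ is a complement to the chosen cyclic subgroup, and it lies in $S(I*P)$. So $s_j(I*P)\geq s_{j+1}(I)$ for all $j$. If $e=1$, then \eqref{eq:plane} shows that $S(I*P)$ equals this kernel. If $e=0$, then $s_1(I*P)=k$ and $s_1(I)=s_2(I)$. In that case \eqref{eq:plane} gives $|S(I*P)|=k+\sum_{j\geq3}s_j(I)$, which forces the claim.
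\end{proof}

Write $g^+$, $g^-$ and $g_K$ for the functions attached to $E/\Q$, $E^K/\Q$ and $E/K$.

\begin{thm}\label{thm:structure}
Each of $\kn(E)$, $\kh$ and $\lb$ is non-zero exactly when its $\delta$ is finite. When this holds, we have respectively:
\begin{enumerate}
\item $\Delta^{(i)}(\kn(E))$ is $2g^+(i)$ if $i\equiv r^+\pmod2$, and is $\infty$ otherwise;
\item $r^++r^-$ is odd, and $\Delta^{(i)}(\kh)=g^+(i)+g^-(i)$ for all $i$;
\item $r^++r^-$ is even, and $\Delta^{(i)}(\lb)=g_K(i)$ for even $i$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $\delta<\infty$. The parities come from Theorem \ref{thm:rigidity}. Let $G(i)$ be the asserted value of $\Delta^{(i)}$.

Given a non-zero term with $\nu(n)=i$, work at the level of $I_n$, or at a large level if $n=1$. Its $\ord_p$ is less than $k$, so it is at least $c+G(i)$ by Proposition \ref{prop:terms} and Lemma \ref{lem:min}.

Conversely, suppose that $G(i)$ is finite, and take $k>c+G(i)$. Lemma \ref{lem:cheb} supplies $i$ primes in succession whose planes are generic. In case (ac) we take them generic for both $S^+$ and $S^-$. In case (adm) we keep a suitable one of the two primes of each switch. Their product attains $c+G(i)$.

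Thus $\partial^{(i)}=c+G(i)$, and $\partial^{(\infty)}=c$ because $G$ takes the value $0$.
\end{proof}

\subsection{The Gross--Zagier and Waldspurger formulas}
\begin{proof}[Proof of Theorems \ref{thm:GZ} and \ref{thm:W}]
Apply Theorem \ref{thm:structure}(1) to $E$ and to $E^K$. We get $\ord(\kn(E))=r^+$ and $\ord(\kn(E^K))=r^-$. By \eqref{eq:g},
\[
\Delta(\kn(E))+\Delta(\kn(E^K))=|\Sel(K,E[p^\infty])_{/\mathrm{div}}|.
\]
By (2), $\ord(\kh)$ is the least $i\geq0$ at which both $g^\pm(i)$ are finite, namely $\max\{r^+,r^-\}-1$. If $r^+-r^-=\pm1$, this number is $\min\{r^+,r^-\}$, and it lies in $\{r^\pm-1,r^\pm\}$ for both signs. Then \eqref{eq:g} shows that $2\Delta(\kh)$ is the length displayed above. By (3), $\ord(\lb)=r^++r^-$, and \eqref{eq:g} gives the same value for $2\Delta(\lb)$.
\end{proof}

The structural assertions of Theorem \ref{thm:nontrivial} follow too. For $i\geq r-1$, the difference $g_A(i)-g_A(i+1)$ is $s_{i+2}$ if $i\equiv r\pmod2$, and is zero otherwise. So the Selmer group is $(\Q_p/\Z_p)^r\oplus\bigoplus_i(\Z/p^{e_i}\Z)^2$ with the following data.
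\[
\begin{array}{l|l|l|l}
 & r & e_i & i\\ \hline
\kn & \ord & \frac12(\partial^{(i)}-\partial^{(i+2)}) & \ord,\ \ord+2,\dots\\
\kh\text{, if }r^+-r^-=\pm1 & 2\ord+1 & \partial^{(i)}-\partial^{(i+1)} & \ord,\ \ord+1,\dots\\
\lb & \ord & \partial^{(i)}-\partial^{(i+2)} & \ord,\ \ord+2,\dots
\end{array}
\]

\section{Non-triviality and the main conjectures}
It remains to prove the equivalences in Theorem \ref{thm:nontrivial}. In cases (ac) and (adm), $p$ is now a good ordinary prime.

\subsection{Input from Iwasawa theory}\label{subsec:iwasawa}
Let $F_\infty/F$ be the cyclotomic $\Z_p$-extension in case (cyc) and the anticyclotomic one otherwise. Let $\Lambda=\Z_p[[X]]$ be its Iwasawa algebra. According to the case, let $z\in\mathbb H$ be Kato's class in $\rH^1_{\mathrm{Iw}}(\Q,T)$, the $p$-stabilized Heegner class in $\varprojlim\Sel(K_m,T)$, or the $p$-stabilized theta element in $\Lambda$. Let $\mathcal X$ be the Pontryagin dual of the Selmer group over $F_\infty$, taken strict at $p$ in case (cyc).

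It is known that $\mathbb H$ has rank one, that $z$ is not torsion, and that $\mathcal X$ has rank $0$, $1$, $0$ in the three cases \cite{Kato,How04,BCK,BD,PW}. Put
\[
a=\ord_X\mathrm{char}(\mathbb H/\Lambda z),\qquad b=\tfrac1w\ord_X\mathrm{char}(\mathcal X_{\mathrm{tors}}),
\]
where $w=1$ in case (cyc) and $w=2$ otherwise. The main conjecture at the augmentation ideal is the equality $a=b$.

Let $\chi_M$ be the character given by $X\mapsto p^M$. Give $T\otimes\chi_M$ the local conditions induced from the following subspaces of its rational cohomology. Away from $p$ take the unramified subspace. At $p$ take the whole space in case (cyc), and Greenberg's ordinary subspace otherwise. We quote two standard facts, valid for large $M$, which are also the starting point of \cite[\S6]{Kim24}.

\smallskip\noindent\emph{Specialization} (\cite[\S5.3]{MR}, \cite[\S\S2.2--2.3]{How04}, \cite[\S3]{How06}, \cite{BCK}). For each $k\geq M$ and all large $j$, the $\Lambda$-adic system gives classes $\kappa_{n,M}$ for $(T\otimes\chi_M)/p^k$, indexed by $\cN_j$, and also elements $\lambda_{n,M}$ in case (adm). They lie in the corresponding Selmer groups and satisfy \eqref{eq:KS} or \eqref{eq:bip}. The term at $n=1$ comes from $z$. Modulo $p^M$, and up to units, they are $C$ times the terms of \S\ref{sec:review}. Here $C\neq0$ is $1$ in case (cyc) and the $p$-stabilization factor otherwise.

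\smallskip\noindent\emph{Control} (\cite[Proposition 5.3.14]{MR}, \cite[Proposition 2.2.8]{How04}, \cite[Proposition 3.3.1]{How06}). Modulo $X-p^M$, the modules $\mathbb H$ and $\mathcal X$ agree with their analogues for $T\otimes\chi_M$ up to kernels and cokernels of bounded order.

\smallskip
For $0\neq f\in\Lambda$ we have $\ord_pf(p^M)=M\ord_Xf+O(1)$. So the specialization of $z$ has divisibility $i_M$, and the discrete Selmer group modulo its divisible part has length $wh_M$, where
\begin{equation}\label{eq:growth}
i_M=aM+O(1),\qquad h_M=bM+O(1).
\end{equation}
The corank of that discrete group is the rank of $\mathcal X$.

\subsection{The twisted Selmer groups}
Let $U_M=\Z_p^2$ with the form $u_1v_2+u_2v_1$. Let $G_F$ act by $\mathrm{diag}(\chi_M,\chi_M^{-1})$, and if $F=K$ let complex conjugation interchange the coordinates. Then $T\otimes U_M$ is a symplectic $G_\Q$-module. We allow $M=\infty$, meaning the trivial character.

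Give $T\otimes U_M$ a self-dual Selmer structure as follows. In case (cyc), use the conditions above on $T\otimes\chi_M$ and their duals on $T\otimes\chi_M^{-1}$. Otherwise transport the conditions above by Shapiro's lemma. We obtain groups $S_M(n)$ of level $k$ that contain $\kappa_{n,M}$.

At a prime of $\cP_j$ with $j\geq k$, the module $U_M/p^k$ is an orthogonal sum of two lines. Both are trivial in case (cyc). Otherwise Frobenius acts as a reflection, so one is trivial and the other is the character of $K$. Thus each switch again gives two planes.

\begin{lem}\label{lem:modp}
For large $M$, the local conditions modulo $p$ coincide with those for $M=\infty$.
\end{lem}
\begin{proof}
Only the places $v\mid NpD_K$ are in question. Both conditions are self-dual, so one inclusion is enough. Let a class modulo $p$ satisfy the condition at $v$ for infinitely many $M$. Lift it to cocycles $c_M$ with values in $T\otimes U_M$ that satisfy the condition. There are finitely many local cocycles modulo each power of $p$, so a subsequence converges to a cocycle $c$ for $T\otimes U_\infty$. If $v\neq p$, the group $\rH^1(\Q_v,T\otimes U_\infty)$ is finite, and $c$ satisfies the condition automatically.

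At $p$, the condition is to have torsion image in $\rH^1(\Q_p,Q_M)$. Here $Q_M$ is $T\otimes\chi_M^{-1}$ in case (cyc), and otherwise it is the unramified quotient of $T$ tensored with $U_M$. That torsion subgroup is a quotient of $\rH^0(\Q_p,Q_M\otimes\Q_p/\Z_p)$. For $M=\infty$ the latter is finite, say killed by $p^e$. Hence it is killed by $p^e$ for all $M>e$. So $p^ec_M$ becomes a coboundary in $Q_M$, and in the limit $p^ec$ becomes one in $Q_\infty$.
\end{proof}

For $M=\infty$, Greenberg's condition is the classical one. So for large $M$ the group $S_M(n)[p]$ is $S(n)[p]$ in cases (ac) and (adm). In case (cyc) it is the direct sum of $S^+(n)+S^-(n)$ and $S^+(n)\cap S^-(n)$, both taken at level one. In all cases $S_M(n)$ has rank $\rho^+(n)+\rho^-(n)$. Properties (S1)--(S3) hold for $S_M$, the last by Lemma \ref{lem:cheb} at level one. So \S\ref{subsec:duality} applies, and we write $\mu_M$ and $Z_M$ for the resulting invariants.

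\subsection{Descent to a core vertex}
\begin{prop}\label{prop:descent}
For large $M$ we have $\min\{M,i_M-h_M\}=\min\{M,\delta+\ord_pC\}$.
\end{prop}
\begin{proof}
Take $k>M+i_M+h_M$ and $j$ as in the specialization statement, and use only primes of $\cP_j$. Put $y_n=p^{h_M}\kappa_{n,M}$. Consider the following property of a vertex at which $S_M(n)$ has odd rank:
\begin{equation}\label{eq:property}
\mu_M(n)\leq h_M\quad\text{and}\quad Ry_n=p^{i_M}Z_M(n).
\end{equation}
The inequality alone implies $y_n\in Z_M(n)$.

In cases (cyc) and (ac), the group $S_M(1)$ has odd rank and length $k+2h_M$. In case (ac) this holds because the corank is one. In case (cyc) the strict summand has length $h_M$, and the other has length $k+h_M$ by the Greenberg--Wiles formula \cite[Proposition 2.3.5]{MR}. Since $|y_1|=k-i_M-h_M$, property \eqref{eq:property} holds at $n=1$.

In case (adm), the group $S_M(1)$ has even rank and length $2h_M$. Take any $\ell\in\cP_j$. As in \eqref{eq:half}, we get $\mu_M(\ell)\leq h_M$ and $|\loc_\ell Z_M(\ell)|=k-h_M$. By \eqref{eq:bip}, $|\loc_\ell y_\ell|=k-h_M-i_M>0$. So \eqref{eq:property} holds at $n=\ell$.

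Suppose that \eqref{eq:property} holds at a vertex $n$ that is not core. By Lemma \ref{lem:cheb} at level one, there is a lowering switch $q$ with $\loc_q$ injective on $Z_M(n)$. Lemma \ref{lem:edge} gives $|\loc_qZ_M(nq)|=|Z_M(n)|$. Hence $\mu_M(nq)\leq\mu_M(n)$ and $y_{nq}\in Z_M(nq)$. Also
\[
|\loc_qy_{nq}|=|y_n|=|\loc_qZ_M(nq)|-i_M>0.
\]
Since $Z_M(nq)$ is cyclic, \eqref{eq:property} holds at $nq$.

By \eqref{eq:lower} we reach a core vertex $n$ with \eqref{eq:property}. There $Z_M(n)=S_M(n)\simeq R$, so $\kappa_{n,M}$ has divisibility exactly $i_M-h_M$. By \eqref{eq:delta}, the class $C\kappa_n$ generates $Cp^\delta S(n)$, where $p^\infty=0$. The two classes agree modulo $p^M$ up to a unit, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nontrivial}]
If $\delta<\infty$, then $i_M-h_M$ is eventually constant by Proposition \ref{prop:descent}, so $a=b$ by \eqref{eq:growth}. If $\delta=\infty$, then $i_M-h_M\geq M$, so $a>b$. By Theorem \ref{thm:structure}, $\delta$ is finite exactly when the collection in question is non-zero. The structural assertions were proved at the end of \S5.
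\end{proof}

\end{document}
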